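\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,stmaryrd}
\usepackage[margin=2.6cm]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{conj}[thm]{Conjecture}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}

\newcommand{\G}{\Gamma}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\ovR}{\overline{R}}
\newcommand{\yy}{\mathbf{y}}

\begin{document}

\title{A short proof of width bounds for syzygies of monomial curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Caviglia, Moscariello and Sammartano showed that the $i$-th Betti number of a
numerical semigroup ring of width $w$ is at most $\binom{w}{i}(3e)^{\sqrt{2w}}$.
We give a one-page proof, based on the pigeonhole principle and the Koszul complex,
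which replaces the exponential factor by $w^2$.
By sharpening its two steps, we also obtain the optimal bound $i\binom{w+1}{i+1}$,
which they conjectured and established for four generators and $w\geq 40$.
\end{abstract}

\maketitle

\section{Introduction}

Fix a field $\Bbbk$ and a numerical semigroup $\G\subseteq\NN$, minimally generated by
$g_0<g_1<\cdots<g_\nu$.
The ring $R_\G=\Bbbk\llbracket t^{g_0},\ldots,t^{g_\nu}\rrbracket$ of the corresponding
monomial curve is a quotient of $P=\Bbbk\llbracket x_0,\ldots,x_\nu\rrbracket$ via
$x_j\mapsto t^{g_j}$, and its Betti numbers are
\[
b_i(R_\G)=\dim_\Bbbk \mathrm{Tor}^P_i(R_\G,\Bbbk).
\]
This note concerns their relation to the \emph{width} $w=g_\nu-g_0$ of $\G$.

Vu's periodicity theorem \cite{Vu} implies that the Betti numbers are bounded once $w$
is fixed, but it does not say by how much.
The expected answer is the following.
Its case $i=1$ goes back to Herzog and Stamate \cite{HS}, who predicted it even for the
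tangent cone of $R_\G$, and the general case is \cite[Conjecture 1.3]{CMS}.

\begin{conj}\label{Conj}
If $\G$ has width $w$, then $b_i(R_\G)\leq i\binom{w+1}{i+1}$ for all $i\geq1$.
\end{conj}

Equality holds for $\G=\langle w+1,w+2,\ldots,2w+1\rangle$.
The first explicit bound in terms of $w$ alone is due to Caviglia, Moscariello and
Sammartano \cite[Theorem 1.4]{CMS}.
They compare $\G$ with its interval completion, degenerate to a monomial ideal, apply the
extremal theorems of Bigatti--Hulett--Pardue and Valla, and estimate a hyperplane section
of a lexsegment ideal, treating the widths up to $111$ by direct verification.
We know of no other proof; see the survey \cite{MS} for the state of the problem, and
\cite{BJK} for some recently computed families.

Our main purpose is to prove their theorem directly, in a stronger form.

\begin{thm}\label{ThmMain}
Let $\G$ be a numerical semigroup with $\nu+1$ minimal generators and width $w$.
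For all $i\geq 1$,
\[
b_i(R_\G)\;\leq\; \binom{\nu}{i}\,w^2\;\leq\;\binom{w}{i}(3e)^{\sqrt{2w}},
\]
where $e$ is Euler's number.
\end{thm}

The idea is to go modulo the smallest and the largest generator at the same time.
In Section \ref{SecApery}, the pigeonhole principle shows that
$R_\G/(t^{g_0},t^{g_\nu})$ has length $N\leq w^2$.
In Section \ref{SecSyzygies}, the Koszul complex shows that
$b_i(R_\G)\leq N\binom{\nu}{i}$.
This is the entire proof: it involves no degeneration, no extremal theorem, and no
distinction of cases.

The second result of \cite{CMS}, their Theorem 1.5, is Conjecture \ref{Conj} for $\nu=3$
and $w\geq40$.
In Section \ref{SecConjecture}, which is not needed for Theorem \ref{ThmMain}, we sharpen
both of our estimates and recover that result with no restriction on $\nu$ or $w$.
The only additional tools are Kneser's addition theorem and the existence of Gr\"obner bases.

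\begin{thm}\label{ThmSharp}
Conjecture \ref{Conj} holds for every numerical semigroup.
\end{thm}

Several ingredients have precedents.
A bound of the form ``length of a hyperplane section times a binomial coefficient'' is
proved for lexsegment ideals in \cite[Lemma 4.2]{CMS}, and our count of residues is a
counterpart of the Hilbert--Samuel inequality in \cite[Theorem 3.3]{CMS}.
Reduction modulo the two extreme variables, together with the classical zero-sum argument
in $\ZZ/w\ZZ$, is familiar from work on the regularity of projective monomial curves,
cf.\ \cite{HoaStuckrad,Nitsche}.
The way we count sumsets in Section \ref{SecConjecture} follows Lev and Smeliansky
\cite{LS,Lev}, and the growth estimate used there is a case of a theorem of Olson
\cite{Olson}.

\section{Preliminaries}\label{SecPreliminaries}

If $\G=\NN$, then $b_i(R_\G)=0$ for $i\geq1$ and there is nothing to prove.
We therefore assume $\nu\geq1$, and we set
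\[
m=g_0,\qquad A=\{g_0-m,\ldots,g_\nu-m\}.
\]
The set $A$ consists of $\nu+1$ integers of $[0,w]$, among them $0$ and $w$.
In particular, $\nu\leq w$.

We write $\ell(\cdot)$ for the dimension over $\Bbbk$, and we consider the artinian rings
\[
\ovR=R_\G/(t^{g_0}),\qquad B=\ovR/x_\nu\ovR=R_\G/(t^{g_0},t^{g_\nu}).
\]
The monomials $t^\gamma$ that survive in $B$ form a $\Bbbk$-basis of it.
Their exponents make up the set
\[
E=\{\gamma\in\G \,:\, \gamma-g_0\notin\G \text{ and } \gamma-g_\nu\notin\G\},
\]
which is the intersection of the Ap\'ery sets of $g_0$ and $g_\nu$.
Put $N=\#E=\ell(B)$.

The Koszul complex of a sequence $\yy$ on a module $M$ is denoted by $K(\yy;M)$, and its
homology by $H_i(\yy;M)$; see \cite[Section 1.6]{BH}.
If $\yy$ has $n$ elements, then $K_i(\yy;M)$ is a direct sum of $\binom ni$ copies of $M$, so
\begin{equation}\label{EqTrivial}
\ell\big(H_i(\yy;M)\big)\leq \binom ni\,\ell(M).
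\end{equation}
Since $K(x_0,\ldots,x_\nu;P)$ resolves $\Bbbk$, and $x_0$ is a non-zerodivisor on $R_\G$,
we have
\begin{equation}\label{EqKoszul}
b_i(R_\G)=\ell\big(H_i(x_0,\ldots,x_\nu;R_\G)\big)=\ell\big(H_i(x_1,\ldots,x_\nu;\ovR)\big).
\end{equation}

\section{Ap\'ery sets, zero-sums, and residues}\label{SecApery}

All that we need from the arithmetic of $\G$ is the next inequality.

\begin{prop}\label{PropCount}
We have $N\leq w^2$.
\end{prop}

\begin{proof}
Let $\gamma\in E$, and write it as a sum of generators,
$\gamma=\sum_{j=1}^d(m+a_j)$ with $a_j\in A$.
We claim that $d<w$.
Otherwise, two of the $d+1$ partial sums $0,\,a_1,\,a_1+a_2,\ldots$ agree modulo $w$.
Hence, there is a set $F$ of $s\geq1$ indices with $\sum_{j\in F}a_j=kw$ for some integer $k$,
and $0\leq k\leq s$ because $0\leq a_j\leq w$.
Then
\[
\sum_{j\in F}(m+a_j)=sm+kw=(s-k)g_0+kg_\nu ,
\]
so $\gamma$ can be written as a sum of generators in which $g_0$ or $g_\nu$ occurs.
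This contradicts $\gamma\in E$.

By the claim, $\gamma$ is congruent modulo $m$ to the integer $a_1+\cdots+a_d$, which lies
in $[0,w^2-1]$.
Moreover, distinct elements of $E$ are distinct modulo $m$: if $\gamma>\gamma'$ were
congruent, then $\gamma-m\in\gamma'+m\NN\subseteq\G$.
Thus, $\#E\leq w^2$.
\end{proof}

\section{Bounding the syzygies}\label{SecSyzygies}

From now on, $\yy$ is the (possibly empty) sequence $x_1,\ldots,x_{\nu-1}$.

\begin{lemma}\label{LemmaKoszul}
For all $i\geq1$, we have
\[
b_i(R_\G)\;\leq\;\ell\big(H_i(\yy;B)\big)+N\binom{\nu-1}{i-1}\;\leq\; N\binom{\nu}{i}.
\]
\end{lemma}

\begin{proof}
Let $Z$ be the kernel of multiplication by $x_\nu$ on $\ovR$.
The cokernel of this map is $B$, so $\ell(Z)=\ell(B)=N$.
The complex $K(\yy,x_\nu;\ovR)$ is the mapping cone of multiplication by $x_\nu$ on
$K(\yy;\ovR)$, and therefore it contains $K(\yy;Z)$, shifted by one, as a subcomplex.
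The quotient is the cone of the injection $x_\nu:K(\yy;\ovR/Z)\to K(\yy;\ovR)$, which has
the same homology as the cokernel $K(\yy;B)$.
We obtain an exact sequence
\[
H_{i-1}(\yy;Z)\longrightarrow H_i(\yy,x_\nu;\ovR)\longrightarrow H_i(\yy;B).
\]
The middle term has length $b_i(R_\G)$ by \eqref{EqKoszul}.
By \eqref{EqTrivial}, the outer terms have lengths at most $N\binom{\nu-1}{i-1}$ and
$N\binom{\nu-1}{i}$, and these add up to $N\binom\nu i$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{ThmMain}]
Lemma \ref{LemmaKoszul} and Proposition \ref{PropCount} give
$b_i(R_\G)\leq\binom\nu i w^2$.
We have $\nu\leq w$, and $x^2/2\leq e^x$ for $x=\sqrt{2w}$ gives
$w^2\leq (e^2)^{\sqrt{2w}}\leq(3e)^{\sqrt{2w}}$.
\end{proof}

\section{Proof of the sharp bound}\label{SecConjecture}

We now improve each of the two steps above.
For the first one, we use Kneser's theorem, see \cite[Theorem 5.5]{TV}:
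if $X,Y$ are finite nonempty subsets of an abelian group $G$, and
$H=\{h\in G : h+X+Y=X+Y\}$, then
\begin{equation}\label{EqKneser}
\#(X+Y)\geq\#(X+H)+\#(Y+H)-\#H .
\end{equation}

\begin{prop}\label{PropSharpCount}
We have $N\leq w^2/\nu$.
\end{prop}

\begin{proof}
Let $\delta=\gcd(A)$ and $u=w/\delta$.
Denote by $S_d\subseteq[0,du]$ the set of sums of $d$ elements of $\frac1\delta A$, with
repetitions allowed and $S_0=\{0\}$, and by $T_d$ the image of $S_d$ in $G=\ZZ/u\ZZ$.
The set $T_1$ has $\nu$ elements, contains $0$, and generates $G$.

Write each $\gamma\in E$ as $\gamma=dm+\delta s$ with $s\in S_d$, and let $D\geq1$ be an
upper bound for the values of $d$ used.
If $d\geq1$, then $s$ lies outside the subset $S_{d-1}\cup(S_{d-1}+u)$ of $S_d$, since
otherwise $\gamma-g_0$ or $\gamma-g_\nu$ would belong to $\G$.
This subset has at least $\#S_{d-1}+\#T_{d-1}$ elements, because adding $u$ to the largest
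element of $S_{d-1}$ in a residue class modulo $u$ produces an integer not in $S_{d-1}$.
As the pair $(d,s)$ determines $\gamma$, and $\#S_D\leq1+Du$, we get
\begin{equation}\label{EqTelescope}
N\leq 1+\sum_{d=1}^D\big(\#S_d-\#S_{d-1}-\#T_{d-1}\big)
=\#S_D-\sum_{d=0}^{D-1}\#T_d
\leq u+\sum_{d\geq1}\big(u-\#T_d\big).
\end{equation}

Suppose that $T_{d+1}=T_d+T_1$ is not all of $G$.
Then its stabilizer $H$ is a proper subgroup, so $T_1+H$ consists of at least two cosets
of $H$, and \eqref{EqKneser} gives
\[
\#T_{d+1}-\#T_d\geq\#(T_1+H)-\#H\geq\tfrac12\#(T_1+H)\geq \nu/2 .
\]
Setting $c=u-\nu$, we deduce by induction that
$u-\#T_{k+1}\leq\max\{0,\,c-k\nu/2\}$ for all $k\geq0$.
The right hand side is non-increasing in $k$, so \eqref{EqTelescope} yields
\[
N\leq u+c+\int_0^{2c/\nu}\Big(c-\frac{x\nu}{2}\Big)\,dx
=\nu+2c+\frac{c^2}{\nu}=\frac{u^2}{\nu}\leq\frac{w^2}{\nu}. \qedhere
\]
\end{proof}

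For the second step, we estimate $H_i(\yy;B)$ more carefully than in \eqref{EqTrivial}.

\begin{lemma}\label{LemmaSharpKoszul}
The following inequalities hold:
\begin{enumerate}
\item[(a)] $b_1(R_\G)\leq \nu(N+1)/2$;
\item[(b)] $b_i(R_\G)\leq i\binom{\nu+1}{i+1}+(N-\nu)\binom{\nu}{i}$ for all $i\geq1$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $n=\nu-1$.

(a) Write $B=\Bbbk[\yy]/I$, and let $J$ be the initial ideal of $I$ for some monomial order.
Exactly $N$ monomials lie outside $J$; call them standard.
Let $\mu$ be the number of minimal monomial generators of $J$.
A Gr\"obner basis generates $I$, so $H_1(\yy;B)\cong I/(\yy)I$ has length at most $\mu$.

Consider the $nN$ products $v\cdot x_j$, indexed by a standard monomial $v$ and an integer
$1\leq j\leq n$.
Each of the $N-1$ standard monomials other than $1$ occurs among them.
Each minimal generator of $J$ occurs as well, and it occurs at least twice unless it is one
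of the $n$ generators that are powers of a variable.
Hence, $(N-1)+(2\mu-n)\leq nN$.
By Lemma \ref{LemmaKoszul},
\[
2b_1(R_\G)\leq 2\mu+2N\leq(n+1)(N+1).
\]

(b) The minimal generators $g_1,\ldots,g_{n}$ belong to $E$, so $x_1,\ldots,x_n$ are
linearly independent in $B$.
For $j\geq1$, the differential of $K(\yy;B)$ maps the basis element $\epsilon_F$ indexed by
a $j$-subset $F\subseteq\{1,\ldots,n\}$ to
$\sum_{k\in F}\pm x_k\epsilon_{F\setminus\{k\}}$.
These images are linearly independent over $\Bbbk$, since different sets $F$ involve
different terms $x_k\epsilon_{F\setminus\{k\}}$.
Thus, the $j$-th differential has rank at least $\binom nj$ over $\Bbbk$, and
\[
\ell\big(H_i(\yy;B)\big)\leq N\binom ni-\binom ni-\binom n{i+1}=N\binom ni-\binom{\nu}{i+1}.
\]
Lemma \ref{LemmaKoszul} now gives $b_i(R_\G)\leq N\binom\nu i-\binom\nu{i+1}$.
This is (b), because $\nu\binom\nu i-\binom{\nu}{i+1}=i\binom{\nu+1}{i+1}$.
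\end{proof}

\begin{proof}[Proof of Theorem \ref{ThmSharp}]
For $i=1$, Lemma \ref{LemmaSharpKoszul}(a) and Proposition \ref{PropSharpCount} give
\[
b_1(R_\G)\leq\frac{w^2+\nu}{2}\leq\binom{w+1}{2}.
\]
Now let $i\geq2$.
By Proposition \ref{PropSharpCount}, we have
$N-\nu\leq(w^2-\nu^2)/\nu\leq\sum_{j=\nu+1}^w 2j/\nu$.
Furthermore, $\frac j\nu\binom\nu i\leq\binom ji$ for $j\geq\nu$, since
$\frac1j\binom ji=\frac1i\binom{j-1}{i-1}$ is non-decreasing in $j$.
By Lemma \ref{LemmaSharpKoszul}(b), we conclude that
\[
b_i(R_\G)\leq i\binom{\nu+1}{i+1}+2\sum_{j=\nu+1}^w\binom ji
\leq i\left(\binom{\nu+1}{i+1}+\sum_{j=\nu+1}^w\binom ji\right)=i\binom{w+1}{i+1}. \qedhere
\]
\end{proof}

\begin{remark}
Equation \eqref{EqKoszul} depends on $x_0$ being a non-zerodivisor on $R_\G$, and this can
fail on the tangent cone.
For this reason, our argument does not settle the stronger form of the Herzog--Stamate
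conjecture \cite[Conjecture 2.1]{HS}, which concerns the equations of the tangent cone.
See \cite{LTV} for that problem in the case of three generators.
\end{remark}

\end{document}
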